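\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sDt}{\mathsf{D}_{\textup{t}+}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\eone}{\mathbf{E}_1}
\newcommand{\etwo}{\mathbf{E}_2}
\newcommand{\PRk}{\operatorname{Pr}^{\textup{L}}_k}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
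\newcommand{\RMod}{\operatorname{RMod}}
\newcommand{\LCoh}{\operatorname{LCoh}}
\newcommand{\RCoh}{\operatorname{RCoh}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{A short proof of categorified Koszul duality for Artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Categorified Koszul duality assigns to an augmented monoidal stable $\infty$-category its monoidal $\infty$-category of module endofunctors of $\Mod_k$. Iwanari proved three duality theorems for this operation, concerning modules over an Artin $\etwo$-algebra $A$ and over its Koszul dual. We give a short proof of all three. Biduality for $\LMod_A$ is obtained from one adjunction and a composition series of $A$, and the other two theorems are deduced from it. The argument also shows that the double dual of $\LMod_A$ needs no right completion, a point left open in the original work.
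\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. Koszul duality attaches to an augmented algebra $R\to k$ the derived endomorphism algebra $\DD_1(R)=\End_R(k)$, and its first question is whether $R$ can be recovered from this dual. Put differently, one asks whether the $R$-module $k$ has the double centralizer property.

\medskip
\noindent
{\it Categorified Koszul duality.}
Iwanari \cite{Iw1} studies the same question one categorical level higher. A monoidal functor $\cC\to\Mod_k$ makes $\Mod_k$ a $\cC$-module, and one sets
\[
\sD(\cC)=\End_{\cC}(\Mod_k).
\]
This is again an augmented monoidal $\infty$-category, and there is a biduality functor $\cC\to\sD(\sD(\cC))$. The right $t$-exact functors define a $t$-structure on $\sD(\cC)$, whose right completion is denoted by $\sDt(\cC)$. We write $\widehat L$ for left completion.

Let $A$ be an Artin $\etwo$-algebra over $k$, with $\etwo$-Koszul dual $\DD_2(A)$. We prove the three main theorems of \cite{Iw1}, keeping their numbers. The first is stated in a stronger form.

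\begin{Theorem}
\label{intro1}
The biduality functor $\delta:\LMod_A\to\sD(\sD(\LMod_A))$ is a $t$-exact monoidal equivalence. The $t$-structures on $\sD(\LMod_A)$ and $\sD(\sD(\LMod_A))$ are right complete, so $\delta$ also gives an equivalence $\LMod_A\simeq\sDt(\sDt(\LMod_A))$.
\end{Theorem}

In \cite{Iw1}, $\delta$ is shown to be an equivalence after right completion, and Remark 4.15 there leaves open whether the double dual is right complete.

\begin{Theorem}
\label{intro2}
There is a canonical monoidal equivalence $\Ind(\LCoh(A))\simeq\sD(\LMod_{\DD_2(A)})$.
\end{Theorem}

\begin{Theorem}
\label{intro3}
Biduality induces a monoidal equivalence
\[
\widehat L(\LMod_{\DD_2(A)})\simeq\sDt(\sDt(\LMod_{\DD_2(A)})).
\]
\end{Theorem}

\medskip
\noindent
{\it The method.}
In \cite{Iw1}, Theorem~\ref{intro2} comes first and the other two are derived from it. That proof uses an $\etwo$-version of the kernel theorem of \cite{BNP}, the $\etwo$-biduality $A\simeq\DD_2(\DD_2(A))$, an identification of algebras $k\otimes_{\DD_2(A)}k\simeq\DD_1(A)$ from \cite{Iw2}, and two $t$-structures on Ind-coherent sheaves. We use none of these, and we reverse the order.

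The adjunction between base change and restriction along $A\to k$ can be passed through $\sD$ twice. This shows that the monad of the augmentation of the double dual is composition with $\delta(k)$. Since $A$ is a finite extension of shifts of $k$, Theorem~\ref{intro1} follows at once. Theorem~\ref{intro3} then follows by looking at the Postnikov tower of $k\otimes_Ak$. For Theorem~\ref{intro2}, a universal property supplies the monoidal functor, and Theorem~\ref{intro1} shows that it is invertible.

\medskip
\noindent
{\it Earlier work.}
Theorem~\ref{intro1} is an analogue of Morita's theorem that generators have the double centralizer property. Other categorified forms of that theorem appear in \cite{EO}, \cite{BFN}, \cite{Ga2} and \cite{BGO}. The d\'evissage from $k$ to $A$ is the idea behind Mathew's descendable algebras \cite[Section 3]{Ma}, and for commutative $A$ our Theorem~\ref{intro1} is close to his descent theorems. Propositions~\ref{leftcomp} and~\ref{connective} are known. They correspond to \cite[Propositions 5.5 and 4.16]{Iw1}, and the former comes from \cite{Iw2} (compare \cite[Section 1.2]{Ga1}). We reprove both from a single formula. The description of Ind-coherent sheaves as modules over $\End_A(k)$ is in \cite[X, Section 3]{DAG}, and the universal property we use is that of Tannakian reconstruction. The sequel \cite{Iw3} develops Koszul duality for higher categories with complete $t$-structures.

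\medskip
Section~\ref{Pre} collects definitions and the general facts we quote. Sections~\ref{Bi}, \ref{TS} and~\ref{IC} prove Theorems~\ref{intro1}, \ref{intro3} and~\ref{intro2}, in this order.

\section{Preliminaries}
\label{Pre}

\subsection{Notation and terminology}
We follow \cite{HA}, but use cohomological indices.

\begin{itemize}
\item $\cV=\Mod_k$. We call a complex connective if it lies in $\cV^{\le0}$, coconnective if it lies in $\cV^{\ge0}$, and locally finite if each cohomology group is finite dimensional. Its linear dual is $V^*$.
\item $\PRk$ is the symmetric monoidal $\infty$-category of $k$-linear presentable stable $\infty$-categories and colimit-preserving $k$-linear functors. We write $\Hom(x,y)\in\cV$ for mapping complexes.
\item For $\cC\in\Alg_1(\PRk)$, the symbol $\Fun_{\cC}$ denotes colimit-preserving functors of left $\cC$-modules. We put $\Fun_k=\Fun_{\cV}$.
\item A finite extension of given objects is an object with a finite filtration whose graded pieces are among them.
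\end{itemize}

We use the following general facts.

\begin{enumerate}
\item[(F1)] If $Q$ is a compact generator of $\cC\in\PRk$, then $\Hom(Q,-)$ lifts to an equivalence $\cC\simeq\LMod_{\End(Q)^{op}}$ \cite[7.1.2.1, 4.8.5]{HA}.

\item[(F2)] For $S\in\Alg_1(\cV)$ we have $\Fun_k(\LMod_S,\cV)\simeq\RMod_S$ and $\Fun_k(\cC,\LMod_S)\simeq\LMod_S(\Fun_k(\cC,\cV))$ \cite[4.8.4]{HA}. Left $S$-module structures on an object $p$ are classified by algebra maps $S\to\End(p)$ \cite[4.7.1]{HA}.

\item[(F3)] The functor $\Alg_2(\cV)\to\Alg_1(\PRk)$, $R\mapsto\LMod_R$, is fully faithful and symmetric monoidal. Its right adjoint $E$ takes the endomorphisms of the unit object \cite[4.8.5]{HA}.

\item[(F4)] Let $f:\cM\to\cN$ be a $\cC$-linear functor with a colimit-preserving right adjoint $g$. If the canonical maps $c\otimes g(n)\to g(c\otimes n)$ are equivalences, then $f\dashv g$ is an adjunction of $\cC$-linear functors \cite[Chapter 1, Section 3.5]{GR}.
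\end{enumerate}

Precomposition reverses adjunctions. Thus an adjunction $f\dashv g$ of $\cC$-linear functors gives an adjunction
\begin{equation}
\label{reverse}
(-)\circ g:\Fun_{\cC}(\cM,\cV)\rightleftarrows\Fun_{\cC}(\cN,\cV):(-)\circ f,
\end{equation}
whose unit $F\to F\circ gf$ is induced by $\id\to gf$. This adjunction is linear over $\End_{\cC}(\cV)$, which acts by postcomposition.

\subsection{Koszul duals}
Let $\epsilon_{\cC}:\cC\to\cV$ be an object of $\Alg_1(\PRk)_{/\cV}$. The product of $\sD(\cC)=\Fun_{\cC}(\cV,\cV)$ is composition. Its augmentation is the conservative functor $X\mapsto X(k)$. Evaluation at $\uni$ identifies $\Fun_{\cC}(\cC,\cV)$ with $\cV$, and then
\[
\epsilon_{\sD(\cC)}=(-)\circ\epsilon_{\cC}:\Fun_{\cC}(\cV,\cV)\longrightarrow\Fun_{\cC}(\cC,\cV)\simeq\cV .
\]
The actions of $\cC$ and $\sD(\cC)$ on $\cV$ commute, and this defines the biduality functor $\cC\to\sD(\sD(\cC))$.

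Augmented monoidal functors $\cC'\to\sD(\cC)$ correspond to pairings, that is, to monoidal functors $\cC\otimes\cC'\to\cV$ extending the two augmentations. In the same way $\DD_2(R)$ represents pairings $R\otimes R'\to k$ of augmented $\etwo$-algebras \cite[X, Section 4.4]{DAG}. By (F3), therefore, $\DD_2(R)\simeq E(\sD(\LMod_R))$. The counit
\begin{equation}
\label{mu}
\mu:\LMod_{\DD_2(R)}\longrightarrow\sD(\LMod_R)
\end{equation}
is an augmented monoidal functor. It is an equivalence on endomorphisms of the unit, hence fully faithful on compact objects.

\begin{Lemma}
\label{monadic}
Let $R$ be an augmented $\etwo$-algebra and $\cC=\LMod_R$. Let $r:\cV\to\cC$ be restriction along $R\to k$.
\begin{enumerate}
\item $\epsilon_{\cC}\dashv r$ is an adjunction of $\cC$-linear functors. With $l=(-)\circ r$, we have an adjunction $l\dashv\epsilon_{\sD(\cC)}$ of $\sD(\cC)$-linear functors.
\item $\sD(\cC)$ is the $\infty$-category of left modules over an algebra with underlying complex $k\otimes_Rk$, and $\epsilon_{\sD(\cC)}$ is the forgetful functor.
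\end{enumerate}
\end{Lemma}

\begin{proof}
The map $c\otimes r(V)\to r(\epsilon_{\cC}(c)\otimes V)$ is an equivalence for $c=\uni$, and both sides preserve colimits in $c$. So it is always an equivalence, and (1) follows from (F4) and \eqref{reverse}. The object $l(k)=\epsilon_{\cC}\circ r$ corepresents the conservative colimit-preserving functor $\epsilon_{\sD(\cC)}$. Hence it is a compact generator, with endomorphism complex $\epsilon_{\cC}r(k)=k\otimes_Rk$. Now apply (F1).
\end{proof}

\subsection{$t$-structures}
In the standard $t$-structure on $\LMod_R$, the connective part is generated by $R$ under colimits and extensions, and a module is coconnective if its underlying complex is. This $t$-structure is right complete. If $R$ is connective it is also left complete, and a module is connective if its underlying complex is \cite[1.4.4.11, 1.2.1.19, 7.1.1.13]{HA}.

An object $X\in\sD(\cC)$ is the functor $X(k)\otimes(-)$, so it is right $t$-exact exactly when $X(k)$ is connective. The $t$-structure of the introduction is therefore given by
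\begin{equation}
\label{tstr}
\sD(\cC)^{\le0}=\epsilon_{\sD(\cC)}^{-1}(\cV^{\le0}).
\end{equation}

The right completion $\widehat R(\cC)$ is the stabilization of $\cC^{\le0}$, and the left completion is $\widehat L(\cC)=\lim_n\cC^{\ge-n}$. Their monoidal structures come from their universal properties \cite[VIII, Section 4.6]{DAG}. So for a right $t$-exact morphism $F:\cC\to\cC'$ in $\Alg_1(\PRk)$, where the $t$-structures are compatible with the products and $\cC$ is right complete, we have:
\begin{enumerate}
\item[(C1)] If $F$ induces $\cC^{\le0}\simeq\cC'^{\le0}$, then it induces a monoidal equivalence $\cC\simeq\widehat R(\cC')$.
\item[(C2)] If $F$ is $t$-exact and induces $\cC^{\ge0}\simeq\cC'^{\ge0}$, and $\cC'$ is left and right complete, then $F$ induces a monoidal equivalence $\widehat L(\cC)\simeq\cC'$.
\end{enumerate}

\subsection{Artin algebras}
An augmented algebra $R$ is Artin if it is connective, its total cohomology is finite dimensional, and $H^0(R)$ is local with residue field $k$. A module is coherent if its total cohomology is finite dimensional. Postnikov towers and composition series give the following.
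\begin{enumerate}
\item[(D)] Let $R$ be connective, with $H^0(R)$ finite dimensional and local with residue field $k$. Then a coherent left or right $R$-module lying in degrees $\le-m$ is a finite extension of the modules $k[i]$, $i\ge m$.
\end{enumerate}

\begin{Lemma}
\label{artin}
Let $R,R'$ be Artin $\eone$-algebras. Put $W=k\otimes_Rk$ and $T_R=\End_{\RMod_R}(k)$, and let $c:W\to k$ be the multiplication.
\begin{enumerate}
\item $W$ is connective and locally finite, and $H^0(W)=k$.
\item A left $R$-module $M$ is connective if and only if $k\otimes_RM$ is.
\item The map $T_R\to W^*$, $t\mapsto c\circ(t\otimes\id)$, and the K\"unneth map $T_R\otimes T_{R'}\to T_{R\otimes R'}$ are equivalences.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The terms $R^{\otimes n}$ of the bar construction are connective with finite dimensional total cohomology, and each $H^i(W)$ is computed by a finite skeleton. Also $H^0(W)=k\otimes_{H^0(R)}k=k$.

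(2) By (D), $M=R\otimes_RM$ is a finite extension of the complexes $(k\otimes_RM)[i]$, $i\ge0$. This proves the ``if'' part, and the other part is clear.

(3) The first map is the tensor--Hom adjunction. With $W'=k\otimes_{R'}k$, it identifies the second map with $W^*\otimes W'^*\to(W\otimes W')^*$, which is an equivalence by (1).
\end{proof}

\section{The biduality functor}
\label{Bi}

From now on we write
\[
\cA=\LMod_A,\qquad\cE=\sD(\cA),\qquad\cA'=\sD(\cE),
\]
with augmentations $\epsilon$, $e$ and $\epsilon'$. Let $\epsilon\dashv r$ and $l\dashv e$ be the adjunctions of Lemma~\ref{monadic}. Put $K=r(k)$, which is $k$ viewed as a left $A$-module, and let $u:A\to K$ be the unit map.

\begin{Theorem}
\label{biduality}
Let $A$ be an augmented $\etwo$-algebra such that $A$ lies in the thick subcategory of $\cA$ generated by $K$. Then $\delta:\cA\to\cA'$ is an equivalence.
\end{Theorem}

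\begin{proof}
Apply \eqref{reverse} to the $\cE$-linear adjunction $l\dashv e$. We find that $\epsilon'=(-)\circ e$ has the colimit-preserving right adjoint $r'=(-)\circ l$, and that the unit is $X\to X\circ el$.

We compute $el$. Evaluation at the unit object shows that the $\cA$-linear transformation $\id\to r\epsilon$ is right multiplication by $u:A\to K$. On $\Fun_{\cA}(\cA,\cV)\simeq\cV$, precomposition with right multiplication by $M$ is the action of $M$, that is, the $\cE$-linear functor $\delta(M)$. Hence $\id\to el$ is $\delta(u)$, and
\begin{equation}
\label{key}
\text{the unit }X\to r'\epsilon'(X)\text{ is }X\circ\delta(u):X\to X\circ\delta(K),\quad\text{naturally in }X\in\cA'.
\end{equation}

Let $\langle\uni\rangle$ be the localizing subcategory of $\cA'$ generated by $\uni=\delta(A)$. It contains the image of $\delta$. Consider the following conditions on $M\in\cA$:
\begin{enumerate}
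\item[(a)] the functor $X\mapsto\Hom_{\cA'}(\uni,X\circ\delta(M))$ preserves colimits;
\item[(b)] the map $\Hom_{\cA}(A,M)\to\Hom_{\cA'}(\uni,\delta(M))$ is an equivalence;
\item[(c)] $X\circ\delta(M)\in\langle\uni\rangle$ for all $X\in\cA'$.
\end{enumerate}
By \eqref{key} they hold for $M=K$. The functor in (a) is $\Hom(\uni,r'\epsilon'(-))\simeq\epsilon'$. In (b) both sides are $k$, spanned by the unit maps $u$ and $\delta(u)$. For (c) we have $X\circ\delta(K)\simeq r'(\epsilon'X)\simeq\epsilon'(X)\otimes r'(k)\simeq\epsilon'(X)\otimes\delta(K)$.

Each condition defines a thick subcategory of $\cA$, so all three hold for $M=A$. Then (a) says that $\uni$ is compact, (c) says that it generates $\cA'$, and (b) says that $\delta$ induces $\End(A)\simeq\End(\uni)$. Thus $\delta$ is an equivalence.
\end{proof}

For the rest of the paper $A$ is Artin. By Lemmas~\ref{monadic} and~\ref{artin}(1) we have $\cE\simeq\LMod_\Lambda$, where $\Lambda$ is connective and locally finite, $H^0(\Lambda)=k$, and $e$ is the forgetful functor. By \eqref{tstr} the $t$-structure on $\cE$ is the standard one, so it is left and right complete.

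\begin{proof}[Proof of Theorem~\ref{intro1}]
By (D), Theorem~\ref{biduality} applies. Since $\epsilon'\delta\simeq\epsilon$, Lemma~\ref{artin}(2) and \eqref{tstr} show that $\delta$ identifies $\cA^{\le0}$ with $\cA'^{\le0}$. So $\delta$ is $t$-exact, and $\cA'$ is right complete because $\cA$ is. We have just seen that $\cE$ is right complete. Hence $\sDt(\sDt(\cA))=\cA'\simeq\cA$.
\end{proof}

\section{$t$-structures and the second biduality}
\label{TS}

Put $B=\DD_2(A)$ and $\cB=\LMod_B$. Let $\mu:\cB\to\cE$ be the functor \eqref{mu}, and let $\nu$ be its right adjoint. The augmentation of $\cB$ is $e\mu$.

Let $Q\in\cE$ be the free module $\Lambda$, which corepresents $e$, and put $Q_j=\tau^{\ge-j}Q$ for $j\ge0$. The unit $\uni\in\cE$ is the simple $\Lambda$-module $k$. By (D), $Q_j$ is a finite extension of the $\uni[i]$ with $i\ge0$, and the fiber of $Q_j\to Q_0\simeq\uni$ is a finite extension of the $\uni[i]$ with $i\ge1$. As $\mu$ is fully faithful on compact objects, the tower $(Q_j)$ lifts to a tower $(q_j)$ of compact objects of $\cB$ with the same two properties.

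\begin{Lemma}
\label{formula}
The maps $Q\to Q_j$ induce equivalences
\begin{align}
\colim_j\Hom_{\cE}(Q_j,X)&\simeq e(X)&&\text{for }X\in\cE^{\ge0},\label{first}\\
\colim_j\Hom_{\cB}(q_j,b)&\simeq e\mu(b)&&\text{for }b\in\cB.\label{second}
\end{align}
\end{Lemma}

\begin{proof}
The cofiber of $\Hom(Q_j,X)\to\Hom(Q,X)$ is $\Hom(\tau^{<-j}Q,X)$, which lies in $\cV^{>j}$. This gives \eqref{first}. The case $X=\uni$ is \eqref{second} for $b=\uni$, and both sides of \eqref{second} preserve colimits in $b$.
\end{proof}

\begin{Proposition}
\label{leftcomp}
The functor $\mu$ is $t$-exact and induces an equivalence $\cB^{\ge0}\simeq\cE^{\ge0}$. In particular, $k\otimes_Bk$ is coconnective.
\end{Proposition}

\begin{proof}
Since $\mu(\uni)$ is connective, $\mu$ is right $t$-exact and $\nu$ is left t-exact. Since the $q_j$ are connective, \eqref{second} shows that $\mu$ is left $t$-exact. So $k\otimes_Bk=e\mu(k)$ is coconnective.

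For $X\in\cE^{\ge0}$, formula \eqref{second} identifies $e\mu\nu(X)\to e(X)$ with the map \eqref{first}. Hence the counit $\mu\nu(X)\to X$ is an equivalence.

For $b\in\cB^{\ge0}$, the maps $H^0\Hom(q_0,b)\to H^0\Hom(q_j,b)$ are bijective, because the fiber of $q_j\to q_0$ lies in $\cB^{\le-1}$. So $H^0\Hom(\uni,b)\simeq H^0(e\mu(b))$ by \eqref{second}. If $\mu(b)=0$, it follows that $b\in\cB^{\ge1}$, and by induction that $b=0$. Now for any $b\in\cB^{\ge0}$ the fiber of $b\to\nu\mu(b)$ lies in $\cB^{\ge0}$, and $\mu$ kills it by the previous paragraph. Thus the unit is an equivalence too.
\end{proof}

\begin{Proposition}
\label{connective}
The restriction functor $\sD(\mu):\sD(\cE)\to\sD(\cB)$ induces an equivalence $\sD(\cE)^{\le0}\simeq\sD(\cB)^{\le0}$.
\end{Proposition}

\begin{proof}
For any augmented $\cC$, the bar resolution of the $\cC$-module $\cV$ gives
\[
\sD(\cC)\simeq\Tot\Fun_k(\cC^{\otimes\bullet},\cV),
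\]
naturally in $\cC$, and the projection to degree $0$ is the augmentation. Every operator $[0]\to[n]$ sends $V\in\cV$ to $V\otimes\epsilon_{\cC}^{\otimes n}$. So the full subcategories $\cF^n(\cC)$ spanned by the functors $V\otimes\epsilon_{\cC}^{\otimes n}$ with $V$ connective form a cosimplicial subobject. By \eqref{tstr}, its totalization is $\sD(\cC)^{\le0}$.

The restriction $\cF^n(\cE)\to\cF^n(\cB)$ is essentially surjective by definition. To see that it is fully faithful, it suffices to show that
\[
\Hom(e^{\otimes n},F)\longrightarrow\Hom((e\mu)^{\otimes n},F\mu^{\otimes n})
\]
is an equivalence for $F=V\otimes e^{\otimes n}$ with $V$ connective. We have $e^{\otimes n}=\Hom(Q^{\boxtimes n},-)$, and \eqref{second} gives $(e\mu)^{\otimes n}\simeq\colim_j\Hom(q_j^{\boxtimes n},-)$. By the Yoneda lemma the map in question is $F(Q^{\boxtimes n})\to\lim_jF(Q_j^{\boxtimes n})$, that is,
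\[
V\otimes\Lambda^{\otimes n}\longrightarrow\lim_j\,V\otimes(\tau^{\ge-j}\Lambda)^{\otimes n}.
\]
This is an equivalence, since the fiber of the $j$th map lies in $\cV^{<-j}$.
\end{proof}

Let $\xi=\sD(\mu)\circ\delta:\cA\to\sD(\cB)$. It classifies the same pairing $\cA\otimes\cB\to\cV$ as $\mu$, namely the one induced by the universal pairing $A\otimes B\to k$. Theorem~\ref{intro1} and Proposition~\ref{connective} give:

\begin{Corollary}
\label{xi}
The augmented monoidal functor $\xi$ induces an equivalence $\cA^{\le0}\simeq\sD(\cB)^{\le0}$.
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{intro3}]
By Corollary~\ref{xi} and (C1), $\xi$ induces an equivalence $\cA\simeq\sDt(\cB)$ of augmented monoidal $\infty$-categories. As $\cE$ is right complete, we get $\sDt(\sDt(\cB))\simeq\sDt(\cA)=\cE$. Under this equivalence the biduality functor of $\cB$ becomes $\mu$, because $\xi$ and $\mu$ classify the same pairing. By Proposition~\ref{leftcomp} and (C2), $\mu$ induces a monoidal equivalence $\widehat L(\cB)\simeq\cE$.
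\end{proof}

\section{Ind-coherent sheaves and the Koszul dual}
\label{IC}

\subsection{The monoidal structure}
We first recall the definition of the left-hand side of Theorem~\ref{intro2}; compare \cite{GR} and \cite[Appendix A]{Iw1}.

Let $R$ be an Artin $\eone$-algebra, and let $\LCoh(R)$ and $\RCoh(R)$ denote its coherent left and right modules. Linear duality $\LCoh(R)\simeq\RCoh(R)^{op}$ identifies $\Ind(\LCoh(R))$ with the dual $\Fun_k(\Ind(\RCoh(R)),\cV)$. The functor
\[
\Upsilon:\LMod_R\longrightarrow\Ind(\LCoh(R)),\qquad\Upsilon(M)(N)=N\otimes_RM\quad(N\in\RCoh(R)),
\]
is dual to $\Ind(\RCoh(R))\to\RMod_R$. The $!$-pullback $i^!:\Ind(\LCoh(R))\to\cV$ along $R\to k$ is evaluation at $N=k$. By (D) and (F1), $\Ind(\RCoh(R))\simeq\RMod_{T_R}$. Hence
\begin{equation}
\label{model}
\Ind(\LCoh(R))\simeq\LMod_{T_R},\qquad i^!=\text{the forgetful functor},\qquad\Upsilon=k\otimes_R(-).
\end{equation}

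Restriction of scalars and external products preserve coherent modules. So $R\mapsto\Ind(\RCoh(R))$ is a lax symmetric monoidal contravariant functor with a monoidal transformation to $R\mapsto\RMod_R$. It is symmetric monoidal by Lemma~\ref{artin}(3). Passing to duals makes $R\mapsto\Ind(\LCoh(R))$ a symmetric monoidal functor under $!$-pullback, and $\Upsilon$ a monoidal transformation.

Our $A$ is an augmented algebra object in Artin $\eone$-algebras. Thus $\cI=\Ind(\LCoh(A))$ acquires the $!$-tensor product, and
\begin{equation}
\label{star}
\Upsilon:\cA\to\cI\text{ is a morphism in }\Alg_1(\PRk)_{/\cV},\text{ where }\cI\text{ is augmented by }i^!.
\end{equation}
The following statement contains Theorem~\ref{intro2}. It uses nothing about the product of $\cI$ except \eqref{star}, so it applies equally to the construction in \cite{Iw1}.

\begin{Theorem}
\label{main}
Give $\cI$ any monoidal structure satisfying \eqref{star}. Then there is an essentially unique morphism $\chi:\cI\to\sD(\cB)$ in $\Alg_1(\PRk)_{/\cV}$ with $\chi\circ\Upsilon\simeq\xi$, and $\chi$ is an equivalence.
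\end{Theorem}

\subsection{Proof of Theorem~\ref{main}}
We need one formal lemma.

\begin{Lemma}
\label{algebras}
Let $X\to Y$ be a morphism of algebras in a monoidal $\infty$-category $\cM$, and let $Z$ be another algebra. If $\Map_{\cM}(Y^{\otimes n},Z)\to\Map_{\cM}(X^{\otimes n},Z)$ is an equivalence for all $n\ge0$, then so is $\Map_{\Alg_1(\cM)}(Y,Z)\to\Map_{\Alg_1(\cM)}(X,Z)$.
\end{Lemma}

\begin{proof}
Algebras form a full subcategory of the sections of $\cM^\otimes\to\operatorname{As}^\otimes$. A space of natural transformations is the end of the objectwise mapping spaces \cite[Proposition 5.1]{GHN}. Hence $\Map_{\Alg_1(\cM)}(X,Z)$ is, naturally in $X$, a limit indexed by the arrows $\alpha:\langle a\rangle\to\langle b\rangle$ of $\operatorname{As}^\otimes$. Its term at $\alpha$ is the space of morphisms $X\langle a\rangle\to Z\langle b\rangle$ over $\alpha$. This is a product of spaces $\Map_{\cM}(X^{\otimes n},Z)$, so the map of limits is a termwise equivalence.
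\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $T=T_A$ and $W=k\otimes_Ak$. By Lemma~\ref{monadic} we have $\sD(\cB)\simeq\LMod_S$ over $\cV$, where $S$ has underlying complex $k\otimes_Bk$.

{\it Construction of $\chi$.}
Let $\cM=(\PRk)_{/\cV}$, whose algebras are the objects of $\Alg_1(\PRk)_{/\cV}$. By (F2), for $p:\cC\to\cV$ in $\cM$ there is a natural equivalence
\[
\Map_{\cM}(\cC,\LMod_S)\simeq\Map_{\Alg_1(\cV)}(S,\End(p)).
\]
By \eqref{model}, the map $\End((i^!)^{\otimes n})\to\End(\epsilon^{\otimes n})$ induced by $\Upsilon^{\otimes n}$ is the K\"unneth map $T^{\otimes n}\to T_{A^{\otimes n}}$. It is an equivalence by Lemma~\ref{artin}(3). So Lemma~\ref{algebras} applies to $\Upsilon:\cA\to\cI$ and $Z=\sD(\cB)$, and it gives the existence and uniqueness of $\chi$. The underlying functor of $\chi$ is restriction along an algebra map $\phi:S\to T$, and $\xi(M)$ is $k\otimes_AM$ with $S$ acting through $\phi$.

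{\it The map $\phi$ is an equivalence.}
The module $K$, with the counit $c:\epsilon(K)=W\to k$, represents the functor $\Map(\epsilon(-),k)$ on $\cA^{\le0}$. The coinduced module $S^*$ represents the corresponding functor on $\LMod_S$. It lies in $\sD(\cB)^{\le0}$, because $S$ is coconnective by Proposition~\ref{leftcomp}. By Corollary~\ref{xi}, the map $\xi(K)\to S^*$ adjoint to $c$ is therefore an equivalence.

On underlying complexes this map is adjoint to $S\otimes W\to T\otimes W\to W\xrightarrow{c}k$. By Lemma~\ref{artin}(3) it is the composite
\[
W\longrightarrow W^{**}\simeq T^*\xrightarrow{\ \phi^*\ }S^*.
\]
The first arrow is an equivalence since $W$ is locally finite. So $\phi^*$ is an equivalence. As $k$ is a field, so is $\phi$, and hence so is $\chi$.
\end{proof}

\begin{Remark}
The functor $\chi_A$ of \cite[Theorem 3.6]{Iw1} is an augmented monoidal functor with $\chi_A\circ\Upsilon\simeq\xi$. By uniqueness it is our $\chi$, so Theorem~\ref{main} also gives that precise form of Theorem~\ref{intro2}.
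\end{Remark}

\end{document}
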